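\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The generalized Zakharov-Kuznetsov equation]{A note on the 2D
generalized Zakharov-Kuznetsov equation: an elementary proof of local
well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farah, Linares, and Pastor proved that the equation
$u_t+\p_x\Delta u+\p_x(u^{k+1})=0$ is locally well-posed in $H^s(\R^2)$ when
$k>8$ and $s>1-2/k$. We give a short self-contained proof of their theorem.
A single kernel bound yields both the Strichartz and the maximal function
estimates, and a pointwise inequality takes the place of the fractional Leibniz
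and chain rules. The same nonlinear estimate gives scattering for small data in
$H^1(\R^2)$ when $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The subject of this note is the initial-value problem (IVP) for the generalized
Zakharov-Kuznetsov (gZK) equation in the plane,
\begin{equation}\label{gzk}
\begin{cases}
u_t+\p_x\Delta u+\p_x(u^{k+1})=0, \qquad (x,y)\in\R^2,\ \ t>0,\\
u(x,y,0)=u_0(x,y).
\end{cases}
\end{equation}
Here $k$ is a positive integer, the unknown $u$ is real, and the equation is
understood in the sense of distributions. The quadratic equation ($k=1$) is a
model for ion-acoustic waves in a magnetized plasma \cite{ZK}. Solutions that do
not depend on $y$ solve the generalized Korteweg-de Vries equation.

The first well-posedness results for \eqref{gzk} are due to Faminskii \cite{Fa}
for $k=1$ and to Biagioni and Linares \cite{BL} for $k=2$, both in $H^1(\R^2)$.
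Linares and Pastor \cite{LP}, \cite{LP1} lowered the regularity to $s>3/4$ for
$k\leq7$, and obtained $s>1-3/(2k-4)$ for $k\geq8$. The natural threshold comes
from the symmetry $u\mapsto\lambda^{2/k}u(\lambda x,\lambda y,\lambda^3t)$,
which preserves the norm of the data in $\dot H^{s_k}(\R^2)$, where
$$
s_k=1-2/k.
$$
For $k>8$, Farah, Linares, and Pastor covered the whole range above this
threshold. Our purpose is to give a simpler proof of their result, which reads
as follows.

\begin{theorem}[{\cite[Theorem 1.2]{FLP}}]\label{local}
Let $k>8$, $s>s_k$, and $u_0\in H^s(\R^2)$. There is a time
$T=T(\|u_0\|_{H^s})>0$ such that \eqref{gzk} has exactly one solution on $[0,T]$
satisfying
\begin{gather}
u\in C([0,T];H^s(\R^2)),\label{c1}\\
\|u_x\|_{L^\infty_xL^2_{yT}}+\|D^s_xu_x\|_{L^\infty_xL^2_{yT}}
+\|D^s_yu_x\|_{L^\infty_xL^2_{yT}}<\infty,\label{c2}\\
\|u\|_{L^{3k/2+}_TL^\infty_{xy}}+\|u_x\|_{L^{3k/(k+2)}_TL^\infty_{xy}}<\infty,
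\label{c3}\\
\|u\|_{L^{k/2}_xL^\infty_{yT}}<\infty.\label{c4}
\end{gather}
The data-to-solution map is smooth from a neighborhood of $u_0$ in $H^s(\R^2)$
into the class \eqref{c1}--\eqref{c4}, on $[0,T]$ and hence on every shorter
interval $[0,T']$.
\end{theorem}

In \eqref{c3}, $3k/2+$ may be any finite exponent $r>3k/2$ with $1-3/r<s$.

The proof in \cite{FLP} is a contraction in the seven norms above. It quotes
three linear estimates from \cite{Fa}, \cite{LP}, \cite{LP1}, interpolates them
with the Sobolev embedding, and treats the nonlinearity with the fractional
Leibniz and chain rules of Kenig, Ponce, and Vega \cite{KPV}. Ribaud and Vento
\cite{RV} then proved well-posedness for $s>s_k$ and all $k\geq4$, in a different
solution class. Theirs is the shortest earlier argument that we know. It relies
on the maximal function estimate of \cite{LP}, on inhomogeneous estimates with
forcing in $L^1_xL^2_{yT}$ adapted from \cite{RV3}, on interpolation, and on a
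multidimensional Leibniz rule in mixed-norm spaces. Gr\"unrock \cite{Gr} reached
the critical regularity for all $k\geq3$ by means of the spaces $U^p$ and $V^p$.

The proof given here is confined to the setting of Theorem \ref{local}, and it
needs none of these tools. Apart from Plancherel's theorem and the classical
inequalities, its only input from harmonic analysis is van der Corput's lemma.
It rests on two observations. First, with sharp frequency cutoffs adapted to the
phase, the kernel of a dyadic piece of the linear group is a sum of twelve
products of one-dimensional integrals. It decays at the same rate in $x$ as in
$t$, so that the maximal function and Strichartz estimates have one and the same
proof. Second, let $S_N$ be the cutoff to frequencies of size at most $N$, and
put $P_N=S_{2N}-S_N$ and $u^*=\sum_N|P_Nu|$. Then $u^{k+1}$ is the sum of the
differences $(S_{2N}u)^{k+1}-(S_Nu)^{k+1}$, and
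$$
|(S_{2N}u)^{k+1}-(S_Nu)^{k+1}|\leq(k+1)(u^*)^k|P_Nu|.
$$
Thus all the derivatives are carried by the factor $P_Nu$, to which the smoothing
effect applies. There are no cases to distinguish, all $s>s_k$ are treated at
once, and the cutoffs are never required to be bounded on any space other than
$L^2$.

The individual devices have a history. The combination of a smoothing effect with
a maximal function estimate is that of \cite{KPV}. The splitting
$u^k=u^{k/4}u^{3k/4}$ is taken from \cite{LP1} (for $k=8$) and \cite{FLP}, and
the smoothing estimate is Faminskii's \cite{Fa}. The change of variables that
separates the phase comes from Gr\"unrock and Herr \cite{GH} (see also
\cite{BKS}). It was used for a maximal function estimate in \cite{Gr}, and with
sharp cutoffs on the torus in \cite{LPRT}. The telescoping sum and the way we sum
it go back to Meyer \cite{Me}, and appear for Zakharov-Kuznetsov equations in
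\cite{RV3} and \cite{LR}. Measuring a function by its initial value and its
forcing term, as we do in \eqref{space}, is an idea used by Klainerman and
Machedon \cite{KM}. What is new here is the way these devices are combined.

With another choice of two exponents, the same nonlinear estimate also describes
small solutions for large times.

\begin{theorem}\label{scattering}
Let $k\geq3$. There is $\delta>0$ such that, if $\|u_0\|_{H^1}<\delta$, then
\eqref{gzk} has a solution $u\in C(\R;H^1(\R^2))$, and there are
$f_\pm\in H^1(\R^2)$ with
$$
\lim_{t\to\pm\infty}\|u(t)-U(t)f_\pm\|_{H^1}=0,
$$
where $U(t)$ is the linear group \eqref{group}.
\end{theorem}

This is \cite[Theorem 1.5]{FLP} without the additional hypothesis that $u_0$ be
small in $L^{2(k+1)/(2k+1)}(\R^2)$. We record it only as a by-product, since a
global theory for small data in the critical spaces is available in \cite{Gr}.

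Section \ref{preliminaries} contains the notation and all the linear estimates,
with proofs. Theorem \ref{local} is proved in Section \ref{LWP} and Theorem
\ref{scattering} in Section \ref{scasec}.

\section{Notation and Preliminaries}\label{preliminaries}

We write $A\lesssim B$ if $A\leq cB$, with $c$ depending only on $k$, $s$, and
the Lebesgue exponents involved. In particular, $c$ never depends on $T$. In a
mixed norm such as $L^p_xL^q_{yT}$ the rightmost norm is taken first. The
subscript $T$ refers to $t\in[0,T]$ and the subscript $t$ to $t\in\R$. The
operators $D^s_x$ and $D^s_y$ have symbols $|\xi|^s$ and $|\eta|^s$. The linear
equation $u_t+\p_x\Delta u=0$ is solved by the unitary group
\begin{equation}\label{group}
U(t)f(x,y)=\frac1{2\pi}\int_{\R^2}
e^{i(t(\xi^3+\xi\eta^2)+x\xi+y\eta)}\widehat f(\xi,\eta)\,d\xi d\eta.
\end{equation}

In the frequency plane we use the coordinates $a,b$ and the norm $\rho$ given by
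$$
a=\xi+\eta/\sqrt3,\qquad b=\xi-\eta/\sqrt3,\qquad \rho=\max(|a|,|b|).
$$
The letter $N$ always runs over $2^{\Z}$. Let $S_N$ and $P_N=S_{2N}-S_N$ be the
Fourier multipliers whose symbols are the indicator functions of $\{\rho\leq N\}$
and $\{N<\rho\leq2N\}$. They are orthogonal projections in $L^2(\R^2)$.

We recall van der Corput's lemma \cite[Chapter VIII, Proposition 2]{St}. Let
$\phi$ be a smooth real function with $|\phi^{(j)}|\geq\lambda>0$ on an interval
$I$, where either $j\geq2$, or $j=1$ and $\phi'$ is monotone. Then
\begin{equation}\label{vdc}
\Big|\int_Ie^{i\phi(a)}\,da\Big|\leq c_j\lambda^{-1/j}.
\end{equation}

\begin{lemma}\label{kernel}
The function
$K(x,y,t)=\int_{1<\rho\leq2}e^{i(t(\xi^3+\xi\eta^2)+x\xi+y\eta)}\,d\xi d\eta$
satisfies
$$
|K(x,y,t)|\lesssim(1+|x|+|t|)^{-5/6}.
$$
\end{lemma}

\begin{proof}
With $z_\pm=x\pm\sqrt3\,y$, the phase equals
$\frac12(ta^3+z_+a)+\frac12(tb^3+z_-b)$. In the coordinates $a,b$, the region
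$\{1<\rho\leq2\}$ consists of twelve unit squares $I\times J$. Here $I$ and $J$
are among the intervals $\pm[0,1]$, $\pm[1,2]$, and at least one of them is
$\pm[1,2]$. Hence $K$ is a constant times the sum of the twelve products
$A_I(t,z_+)A_J(t,z_-)$, where
$$
A_I(t,z)=\int_Ie^{i(ta^3+za)/2}\,da,\qquad |A_I|\leq1.
$$
By \eqref{vdc} with $j=3$ we have $|A_I|\lesssim|t|^{-1/3}$ for every $I$, and
with $j=2$ we have $|A_I|\lesssim|t|^{-1/2}$ for $I=\pm[1,2]$. Therefore
$|K|\lesssim\min(1,|t|^{-5/6})$, which proves the lemma when $|x|\leq24|t|$.

If $|x|>24|t|$, one of the two numbers $z=z_\pm$ has $|z|\geq|x|$. For this $z$,
the function $3ta^2+z$ is monotone and has modulus at least $|x|/2$ on each of
the four intervals. So \eqref{vdc} with $j=1$ gives
$|K|\lesssim\min(1,|x|^{-1})$, and the lemma follows in this case too.
\end{proof}

\begin{lemma}\label{free}
Let $f\in L^2(\R^2)$ and $12/5<p<\infty$.
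\begin{itemize}
\item[(i)] {\bf(Smoothing effect)}
$$
\|\p_xU(t)f\|_{L^\infty_xL^2_{yt}}\lesssim\|f\|_{L^2},\qquad
\|U(t)P_Nf\|_{L^\infty_xL^2_{yt}}\lesssim N^{-1}\|P_Nf\|_{L^2}.
$$
\item[(ii)] {\bf(Maximal function)}
$\|U(t)P_Nf\|_{L^p_xL^\infty_{yt}}\lesssim N^{1-1/p}\|P_Nf\|_{L^2}$.
\item[(iii)] {\bf(Strichartz estimate)}
$\|U(t)P_Nf\|_{L^p_tL^\infty_{xy}}\lesssim N^{1-3/p}\|P_Nf\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may assume, by density, that $\widehat f$ has compact support away
from the origin. For fixed $\eta$, the map $\xi\mapsto\tau=\xi^3+\xi\eta^2$ is a
bijection of $\R$ with derivative $3\xi^2+\eta^2$. Substitute $\tau$ for $\xi$ in
\eqref{group}, apply Plancherel's theorem in $(y,t)$, and substitute back. This
gives, for every $x$,
$$
\int_{\R^2}|U(t)f(x,y)|^2\,dydt
=\int_{\R^2}\frac{|\widehat f(\xi,\eta)|^2}{3\xi^2+\eta^2}\,d\xi d\eta.
$$
Applying this identity to $\p_xf$ and to $P_Nf$ we obtain (i).

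The scaling $(x,y,t)\mapsto(Nx,Ny,N^3t)$ reduces (ii) and (iii) to the case
$N=1$. Let $z$ stand for $x$ in (ii) and for $t$ in (iii). Given a bounded
function $G$ with compact support in $\R^3$, let $\Gamma(z)$ be the integral of
$|G|$ in the two other variables, and set
$\varphi=\int U(-t)P_1G(\cdot,\cdot,t)\,dt$. The operator $U(t)P_1$ is the
convolution with a constant times $K(\cdot,\cdot,t)$. Hence, by Lemma
\ref{kernel} and Young's inequality,
$$
\|\varphi\|_{L^2}^2=c\int_{\R^3}(K*G)\,\overline G
\lesssim\iint\frac{\Gamma(z)\Gamma(z')}{(1+|z-z'|)^{5/6}}\,dzdz'
\lesssim\|\Gamma\|_{L^{p'}}^2,
$$
because $(1+|z|)^{-5/6}\in L^{p/2}(\R)$ for $p>12/5$. Consequently
$$
\Big|\int_{\R^3}U(t)P_1f\;\overline G\Big|=|\langle P_1f,\varphi\rangle|
\lesssim\|P_1f\|_{L^2}\|\Gamma\|_{L^{p'}},
$$
and both estimates follow by duality.
\end{proof}

We now introduce the solution space. For $s>0$ and $0<T\leq\infty$, let $X^s_T$
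consist of the functions
\begin{equation}\label{space}
u(t)=U(t)f+\int_0^tU(t-t')F(t')\,dt',\qquad
\|u\|_{X^s_T}=\|f\|_{H^s}+\|F\|_{L^1_TH^s},
\end{equation}
with real $f\in H^s$ and $F\in L^1_TH^s$. Since $f=u(0)$ and
$F=u_t+\p_x\Delta u$, this is a Banach space, isometric to $H^s\times L^1_TH^s$.
Its elements are continuous functions of $t$ with values in $H^s$, and
$\|u\|_{L^\infty_TH^s}\leq\|u\|_{X^s_T}$. We put
$$
u^*=\sum_N|P_Nu|,\qquad \omega(\lambda)=\lambda(1+\lambda)^s\quad(\lambda>0),
$$
and note that $|u|\leq u^*$ and $|S_Nu|\leq u^*$ almost everywhere.

\begin{proposition}\label{linear}
For $u\in X^s_T$ and finite $p,q$, each of the following quantities is
$\lesssim\|u\|_{X^s_T}$:
\begin{itemize}
\item[(i)] the norms in \eqref{c2}, and
$\big(\sum_N\omega(N)^2\|P_Nu\|_{L^\infty_xL^2_{yT}}^2\big)^{1/2}$;
\item[(ii)] $\|u^*\|_{L^p_xL^\infty_{yT}}$, if $p>12/5$ and $1-1/p<s$;
\item[(iii)] $\|u^*\|_{L^q_TL^\infty_{xy}}$, if $q>3$ and $1-3/q<s$;
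\item[(iv)] $\|u_x\|_{L^q_TL^\infty_{xy}}$, if $q>12/5$ and $2-3/q<s$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $u=U(t)f$. By Plancherel's theorem,
$$
\sum_N(1+N)^{2s}\|P_Nf\|_{L^2}^2\lesssim\|f\|_{H^s}^2,
$$
so (i) follows from Lemma \ref{free}(i). The same bound shows that
$$
\sum_NN^\sigma\|P_Nf\|_{L^2}\lesssim\|f\|_{H^s}\qquad\text{for }0<\sigma<s.
$$
Thus (ii), (iii), and (iv) follow by summing Lemma \ref{free}(ii), (iii) over
$N$, with $\sigma=1-1/p$, $1-3/q$, and $2-3/q$, respectively.

In general, write the integral in \eqref{space} as
$$
\int_0^T\mathbf 1_{\{t\geq t'\}}\,U(t)\big[U(-t')F(t')\big]\,dt'.
$$
None of the listed quantities increases when a function is multiplied by
$\mathbf 1_{\{t\geq t'\}}$. By Minkowski's inequality and the case just treated,
this integral contributes $\lesssim\int_0^T\|F(t')\|_{H^s}\,dt'$.
\end{proof}

\section{Local Well-posedness: Proof of Theorem \ref{local}}\label{LWP}

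The following is the only nonlinear estimate needed for existence.

\begin{proposition}\label{nonlinear}
Let $s>0$, $0<T\leq\infty$, and $p,q\geq1$ with $p+q=2k$. If $u\in X^s_T$ and
$u^*\in L^p_xL^\infty_{yT}\cap L^q_TL^\infty_{xy}$, then
$$
\|\p_x(u^{k+1})\|_{L^1_TH^s}\lesssim
\|u^*\|_{L^p_xL^\infty_{yT}}^{p/2}\,\|u^*\|_{L^q_TL^\infty_{xy}}^{q/2}\,
\|u\|_{X^s_T}.
$$
\end{proposition}

\begin{proof}
Let $g(x)=\|u^*\|_{L^\infty_{yT}}$ and $h(t)=\|u^*\|_{L^\infty_{xy}}$, so that
$(u^*)^{2k}\leq g(x)^ph(t)^q$. Fix $t$ with $h(t)<\infty$. The functions $S_Nu$
are bounded by $h(t)$, and they tend in $L^2$ to $u$ as $N\to\infty$ and to $0$
as $N\to0$. Hence, with convergence in $L^2$,
$$
u^{k+1}=\sum_N\Phi_N,\qquad \Phi_N=(S_{2N}u)^{k+1}-(S_Nu)^{k+1}.
$$
By the mean value theorem,
\begin{equation}\label{pointwise}
|\Phi_N|^2\leq(k+1)^2(u^*)^{2k}|P_Nu|^2\lesssim g(x)^p\,h(t)^q\,|P_Nu|^2.
\end{equation}
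Since $\rho$ is a norm, $\widehat{\Phi_N}$ vanishes unless $\rho\leq(2k+2)N$.
Moreover, $\omega(2N)\geq2\omega(N)$. So the Cauchy-Schwarz inequality gives, at
almost every frequency,
$$
\big|\widehat{u^{k+1}}\big|^2\leq\sum_{N\geq\rho/(2k+2)}\omega(N)^{-2}\;
\sum_N\omega(N)^2|\widehat{\Phi_N}|^2
\lesssim\omega(\rho)^{-2}\sum_N\omega(N)^2|\widehat{\Phi_N}|^2.
$$
Multiply by $\xi^2(1+\xi^2+\eta^2)^s\lesssim\omega(\rho)^2$ and integrate. By
Plancherel's theorem and \eqref{pointwise},
$$
\|\p_x(u^{k+1})(t)\|_{H^s}^2\lesssim
h(t)^q\sum_N\omega(N)^2\int_{\R^2}g(x)^p|P_Nu(x,y,t)|^2\,dxdy.
$$
Now take square roots, integrate in $t$, and apply the Cauchy-Schwarz inequality
once more:
\begin{align*}
\|\p_x(u^{k+1})\|_{L^1_TH^s}^2
&\lesssim\int_0^Th^q\,dt\;\sum_N\omega(N)^2
\int_{\R}g(x)^p\,\|P_Nu(x,\cdot,\cdot)\|_{L^2_{yT}}^2\,dx\\
&\leq\int_0^Th^q\,dt\int_{\R}g^p\,dx\;
\sum_N\omega(N)^2\|P_Nu\|_{L^\infty_xL^2_{yT}}^2.
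\end{align*}
The last sum is $\lesssim\|u\|_{X^s_T}^2$ by Proposition \ref{linear}(i).
\end{proof}

Uniqueness in the whole class \eqref{c1}--\eqref{c4} comes from the classical
energy argument.

\begin{lemma}\label{unique}
Let $T<\infty$ and $(k-1)/q_0+1/q_1\leq1$. Then \eqref{gzk} has at most one
solution $u\in C([0,T];L^2(\R^2))$ with $u\in L^{q_0}_TL^\infty_{xy}$ and
$u_x\in L^{q_1}_TL^\infty_{xy}$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be two such solutions. By H\"older's inequality, the function
$$
m(t)=(\|u\|_{L^\infty}+\|v\|_{L^\infty})^{k-1}
(\|u_x\|_{L^\infty}+\|v_x\|_{L^\infty})
$$
is integrable on $[0,T]$. In particular, $u^ku_x$ and $v^kv_x$ belong to
$L^1_TL^2_{xy}$. Put $w=u-v$ and $V=\sum_{j=0}^ku^jv^{k-j}$. Then $U(-t)w(t)$ is
absolutely continuous in $L^2$, with derivative $-U(-t)\p_x(Vw)$. Hence, for
almost every $t$,
$$
\frac d{dt}\|w\|_{L^2}^2=-2\int_{\R^2}w\,\p_x(Vw)=-\int_{\R^2}V_xw^2
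\lesssim m(t)\|w\|_{L^2}^2.
$$
Here we used $2w\,\p_x(Vw)=V_xw^2+\p_x(Vw^2)$. The last term has integral zero
because $Vw^2$ and its $x$-derivative are integrable: indeed
$V,w\in L^2\cap L^\infty$ and $V_x,w_x\in L^\infty$. Since $w(0)=0$, Gronwall's
lemma gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $p=k/2$ and $q=3k/2$, and fix $r>q$ with $1-3/r<s$. This is possible since
$$
1-\frac1p=1-\frac3q=s_k<s.
$$
By H\"older's inequality,
$\|u^*\|_{L^q_TL^\infty_{xy}}\leq T^{1/q-1/r}\|u^*\|_{L^r_TL^\infty_{xy}}$. Thus
Propositions \ref{nonlinear} and \ref{linear}(ii), (iii) yield
\begin{equation}\label{power}
\|\p_x(u^{k+1})\|_{L^1_TH^s}\lesssim T^\gamma\|u\|_{X^s_T}^{k+1},\qquad
\gamma=\frac12-\frac q{2r}>0.
\end{equation}
Define
$$
B(u_1,\dots,u_{k+1})(t)=-\int_0^tU(t-t')\p_x(u_1\cdots u_{k+1})(t')\,dt'.
$$
The product $u_1\cdots u_{k+1}$ is a fixed linear combination of the powers
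$(\pm u_1\pm\dots\pm u_{k+1})^{k+1}$. Applying \eqref{power} to these powers when
all $u_j$ have norm one, and then using homogeneity, we find
\begin{equation}\label{multi}
\|B(u_1,\dots,u_{k+1})\|_{X^s_T}\leq c_0T^\gamma\prod_{j=1}^{k+1}\|u_j\|_{X^s_T}.
\end{equation}

Let $R=1+\|u_0\|_{H^s}$ and define $T$ by $(k+1)c_0T^\gamma(2R)^k=1/2$. For
$\|\widetilde u_0\|_{H^s}<R$, consider the polynomial map
$$
\Psi(u)=U(t)\widetilde u_0+B(u,\dots,u)
$$
on the ball $\|u\|_{X^s_T}\leq2R$. By \eqref{multi}, its derivative has norm at
most $1/2$ there, and so $\|\Psi(u)\|_{X^s_T}<R+\frac12\|u\|_{X^s_T}\leq2R$.
Hence $\Psi$ is a contraction of the ball into its interior. Its fixed point
$\widetilde u$ solves \eqref{gzk} with data $\widetilde u_0$. The derivative of
$u\mapsto u-B(u,\dots,u)$ is invertible at every point of the ball, so the
inverse function theorem shows that $\widetilde u_0\mapsto\widetilde u\in X^s_T$
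is smooth.

By Proposition \ref{linear} and the bound $|u|\leq u^*$, the space $X^s_T$ embeds
continuously in the class \eqref{c1}--\eqref{c4}. For the second norm in
\eqref{c3} we use part (iv): the exponent $q_1=3k/(k+2)$ satisfies
$2-3/q_1=s_k<s$, and $q_1>12/5$ precisely because $k>8$. This proves existence
and smooth dependence. Finally, Lemma \ref{unique} with this $q_1$ and
$q_0=3k/2$ gives uniqueness in the class, since
$$
\frac{2(k-1)}{3k}+\frac{k+2}{3k}=1.
$$
The proof of Theorem \ref{local} is complete.
\end{proof}

\begin{remark}
The hypothesis $k>8$ was needed only for the bound on $u_x$ in \eqref{c3}. The
construction of the solution in $X^s_T$ and its smooth dependence on the data
require only $k/2>12/5$, that is, $k\geq5$.
\end{remark}

\section{Scattering: Proof of Theorem \ref{scattering}}\label{scasec}

Take $s=1$, $T=\infty$, $p=5/2$, and $q=2k-5/2$. Since $k\geq3$, we have $q>3$.
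Hence Propositions \ref{nonlinear} and \ref{linear}(ii), (iii) give
\eqref{power} and \eqref{multi} in $X^1_\infty$, without the factor $T^\gamma$.
Define $\delta$ by $(k+1)c_0(2\delta)^k=1/2$. If $\|u_0\|_{H^1}<\delta$, the
contraction argument above, with $R=\delta$, produces a solution
$u\in X^1_\infty$. In particular, $F=-\p_x(u^{k+1})$ belongs to
$L^1([0,\infty);H^1)$. Setting $f_+=u_0+\int_0^\infty U(-t')F(t')\,dt'$, we get
$$
\|u(t)-U(t)f_+\|_{H^1}\leq\int_t^\infty\|F(t')\|_{H^1}\,dt'\longrightarrow0
\qquad\text{as }t\to+\infty.
$$
The symmetry $u(x,y,t)\mapsto u(-x,y,-t)$ takes care of negative times. \qed

\begin{remark}
By Proposition \ref{linear}, on bounded time intervals this solution satisfies
$u\in L^{q_0}_TL^\infty_{xy}$ for all $q_0<\infty$ and
$u_x\in L^{q_1}_TL^\infty_{xy}$ for all $q_1<3$. It therefore coincides with any
solution covered by Lemma \ref{unique} with $q_0<\infty$ and $q_1<3$. This
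includes the $H^1$ solutions of \cite{LP1}, for which one can take
$q_0=12(k-1)/7$ and $q_1=12/5$, and those of Theorem \ref{local}.
\end{remark}

\end{document}
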